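\documentclass{amsart}

\usepackage{geometry, amssymb}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lm}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\numberwithin{equation}{section}

\title[Poincar\'e-Sobolev extremals: a short proof]{Poincar\'e-Sobolev extremals in Steiner symmetric sets:\\ a short proof of existence and decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brasco, Briani and Prinari showed that, for subcritical $q>p$, the sharp $L^p$--$L^q$ Poincar\'e-Sobolev constant of a Steiner symmetric open set $\Omega\neq\mathbb{R}^N$ is attained, and that the Steiner symmetric extremals obey a common exponential bound. We give a short proof of their theorem, for the whole range of exponents. It rests on a tail estimate, valid for all Steiner symmetric Sobolev functions, and on one weighted energy inequality. No penalization and no result from elliptic regularity is needed. The proof also gives an explicit decay rate, with a multiplicative constant which depends on the set only through its inradius.
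\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{10cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{A starting point: compactness from symmetry}
On the strip $S=\mathbb{R}\times(-1,1)$, a function can slide to infinity while keeping both its Dirichlet integral and its $L^q$ norm. Thus, minimizing sequences for the Poincar\'e-Sobolev quotient need not have convergent subsequences. In spite of this, the {\it Lane-Emden equation}
\[
-\Delta u=\lambda\,u^{q-1},\qquad u\in W^{1,2}_0(S),
\]
has a positive solution whenever $q>2$ and $\lambda>0$. This is due to Amick and Toland \cite{AmTo} and to Bona, Bose and Turner \cite{BBT}. Cylinders in higher dimension were treated by Esteban and Lions \cite{Es,EL}. The principle that symmetry restores compactness goes back to Strauss \cite{Str} and was developed by Lions \cite{Lio82}.
\par
In \cite{BBP}, Brasco, Briani and Prinari replaced the strip by an arbitrary Steiner symmetric proper open subset of $\mathbb{R}^N$, and the Laplacian by the $p-$Laplacian. Our purpose is to give a simpler proof of their main theorem.

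\subsection{Main result}
Throughout the paper, $1<p<\infty$ and the exponent $q$ satisfies
\begin{equation}\label{pq}
p<q<\frac{N\,p}{N-p}\quad\text{if } p<N,\qquad p<q<\infty\quad\text{if } p=N,\qquad p<q\le\infty\quad\text{if } p>N.
\end{equation}
For a non-empty open set $\Omega\subseteq\mathbb{R}^N$, we consider
\[
\lambda_{p,q}(\Omega)=\inf_{\varphi\in C^\infty_0(\Omega)}\left\{\int_\Omega|\nabla\varphi|^p\,dx\,:\,\|\varphi\|_{L^q(\Omega)}=1\right\},
\]
and we write $\lambda_p(\Omega)$ for the same quantity with $q=p$. By density, one may use $W^{1,p}_0(\Omega)$ in place of $C^\infty_0(\Omega)$. An {\it extremal} is a minimizer in this larger space; in particular, it has unit $L^q$ norm.
\par
As in \cite{BBP}, the set $\Omega$ is called {\it Steiner symmetric} if, for each $i\in\{1,\dots,N\}$:
\begin{itemize}
\item[(S1)] it is invariant under the reflection $x_i\mapsto -x_i$;
\item[(S2)] it meets every line parallel to $\mathbf{e}_i$ in a convex set.
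\end{itemize}
A function $u\ge 0$ is called {\it Steiner symmetric} if, for each $i$, it agrees almost everywhere with a function which is even in $x_i$ and non-increasing in $|x_i|$. We denote by $r_\Omega$ the {\it inradius} of $\Omega$, i.e. the supremum of the radii of the balls it contains.
\par
The following statement is the union of Theorems \ref{teo:existence} and \ref{teo:decay} below.

\begin{main}
Let $1<p<\infty$, let $q$ satisfy \eqref{pq} and let $\Omega\subsetneq\mathbb{R}^N$ be a non-empty Steiner symmetric open set. Then $r_\Omega$ is finite, $\lambda_p(\Omega)$ and $\lambda_{p,q}(\Omega)$ are positive, and $\lambda_{p,q}(\Omega)$ has a Steiner symmetric extremal. Moreover, there is $C=C(N,p,q)>0$ such that each Steiner symmetric extremal $u$ satisfies
\begin{equation}\label{decay}
0\le u(x)\le C\,r_\Omega^{-\frac{N}{q}}\,e^{-a\,|x|}\quad\text{for } x\in\mathbb{R}^N,\qquad\text{where}\quad a=\frac{\lambda_p(\Omega)^{1/p}}{4\,p}.
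\end{equation}
\end{main}

\begin{rem}[The constants]
The Main Theorem of \cite{BBP} gives $u\le C\,e^{-a|x|}$ with $a=a(p,q,\lambda_p(\Omega))$ and $C=C(N,p,q,\Omega)$. There, for $q<\infty$, the constant $C$ depends on the behaviour at infinity of the sections of $\Omega$. Thus \eqref{decay} is somewhat more precise. We do not claim that our rate $a$ is optimal.
\end{rem}

\subsection{Some comments on the proofs}
Let us first recall the argument of \cite{BBP}, which is the only earlier proof known to us.
\begin{itemize}
\item Positivity of the constants is deduced from known lower bounds in terms of the inradius, through a measure density condition.
\item Existence is obtained by adding a vanishing confining potential. The penalized minimizers are handled by an $L^\infty$ bound, Harnack's inequality, almost everywhere convergence of the gradients and the Brezis-Lieb Lemma. The case $q=\infty$ requires a further limit.
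\item Decay follows from a Moser iteration at infinity and a recursion on the tails. To make it uniform, three types of geometry at infinity are discussed separately, one of them by means of a Lipschitz estimate for the $p-$Laplacian.
\end{itemize}
The same authors later applied the confinement method to periodically perforated sets \cite{BBP2} and, together with a similar decay scheme, to eigenvalues of the $p-$Laplacian \cite{BBP3}.
\vskip.2cm\noindent
Here the only quoted theorems are the Sobolev and Rellich-Kondrachov embeddings and the P\'olya-Szeg\H{o} inequality. Positivity is a one-dimensional fact: the lines parallel to $(1,\dots,1)$ meet $\Omega$ in sets of uniformly bounded length. The central point is the estimate
\[
\|u\|_{L^q(\mathbb{R}^N\setminus(-R,R)^N)}\le C\,R^{\frac1q-\frac1p}\,\|u\|_{W^{1,p}(\mathbb{R}^N)},
\]
which holds for {\it every} Steiner symmetric function and involves no equation. It is used twice: it makes any symmetrized minimizing sequence precompact, also for $q=\infty$, and it replaces the whole discussion of the geometry at infinity.
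\par
The estimate combines two known devices. One is that a monotone summable quantity decays at a definite rate. This is the idea of the radial lemma in \cite[Lemma A.IV]{BL}, and of the argument from \cite{BBT} adapted in \cite[Theorem 7.7]{BBP}. In the latter it is applied to the values of $u$ on an axis, which is why regularity is needed. We apply it to the norms of $u$ on unit cubes. The other device is to sum local Sobolev inequalities, as in Lions' vanishing lemma \cite[Lemma I.1]{Lio84} (see also Lieb \cite{Li}).
\par
For the decay, we bound $v=e^{a|x|}\,u$ directly, after truncating the weight. We use one family of test functions, which joins Agmon's exponential weights \cite{Ag} with Stampacchia's truncations \cite{Sta} at a level $t$. The level $t=0$ bounds $v$ in $L^q$. The large levels then bound $v$ in $L^\infty$, through a differential inequality of the kind used by Ladyzhenskaya and Ural'tseva \cite[Chapter 2, Section 5]{LU}. We do not need to know beforehand that $u$ is bounded.

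\subsection{Plan of the paper}
Section \ref{sec:2} lists the classical facts we use and derives the Euler-Lagrange equation. Section \ref{sec:3} contains the Poincar\'e inequality and the tail estimate. Existence is proved in Section \ref{sec:4} and decay in Section \ref{sec:5}.

\section{Preliminaries}\label{sec:2}

\subsection{Notation}
From now on, $p$, $q$ and $\Omega$ are as in the Main Theorem, and $1/\infty=0$. We put $Q_R=(-R,R)^N$. The norm of $L^s(\mathbb{R}^N)$ is denoted by $\|\cdot\|_s$, and
\[
\|u\|_{W^{1,p}(E)}^p=\int_E\big(|u|^p+|\nabla u|^p\big)\,dx.
\]
Functions in $W^{1,p}_0(\Omega)$ are extended by zero. By $u(x)$ we mean the upper limit of the averages of $u$ on balls centered at $x$, as the radius goes to $0$. This selects the continuous representative whenever there is one. With this convention, it is enough to prove \eqref{decay} almost everywhere.

\subsection{Classical facts}
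For $u\ge 0$, the {\it Steiner symmetrization} $\mathcal{S}_i u$ is obtained by replacing the restriction of $u$ to each line parallel to $\mathbf{e}_i$ by its symmetric decreasing rearrangement, centered at $x_i=0$. We take for granted the following two results.
\begin{itemize}
\item[(F1)] {\it Sobolev and Rellich-Kondrachov} (\cite[Theorems 4.12 and 6.3]{AF}). For any exponent $q$ as in \eqref{pq}, the embedding $W^{1,p}(\mathbb{R}^N)\hookrightarrow L^q(\mathbb{R}^N)$ is continuous, and $W^{1,p}(Q_R)\hookrightarrow L^q(Q_R)$ is compact for every $R>0$. If $p>N$, the functions in $W^{1,p}(\mathbb{R}^N)$ are continuous.
\vskip.2cm
\item[(F2)] {\it P\'olya-Szeg\H{o}} (see for example \cite{Bu}). If $0\le u\in W^{1,p}(\mathbb{R}^N)$, then $\mathcal{S}_i u\in W^{1,p}(\mathbb{R}^N)$ is equimeasurable with $u$ and $\|\nabla\mathcal{S}_i u\|_p\le\|\nabla u\|_p$.
\end{itemize}

\subsection{The Lane-Emden equation}
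The argument used in \cite[Lemma A.2]{BBP} for $q=\infty$ gives the optimality condition for all $q$ at once.

\begin{lm}\label{lm:EL}
Let $u$ be a Steiner symmetric extremal. For every $\varphi\in W^{1,p}_0(\Omega)$ we have
\begin{equation}\label{EL}
\int_\Omega\langle|\nabla u|^{p-2}\,\nabla u,\nabla\varphi\rangle\,dx=\lambda_{p,q}(\Omega)\,L(\varphi),\qquad\text{where}\quad
L(\varphi)=\begin{cases}\int_\Omega u^{q-1}\,\varphi\,dx,&\text{if } q<\infty,\\ \varphi(0),&\text{if } q=\infty.\end{cases}
\end{equation}
\end{lm}
\begin{proof}
We have $|L(\varphi)|\le\|\varphi\|_q$ and $L(u)=1$; for $q=\infty$, the latter holds because $u$ is continuous and Steiner symmetric, hence maximal at the origin. Therefore the function
\[
\varepsilon\mapsto\|\nabla u+\varepsilon\,\nabla\varphi\|_p^p-\lambda_{p,q}(\Omega)\,|1+\varepsilon\,L(\varphi)|^p
\]
is non-negative and vanishes at $\varepsilon=0$. Its derivative at $0$ is then zero, which is \eqref{EL}.
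\end{proof}

\section{Steiner symmetrization}\label{sec:3}

\subsection{Sets}
By using (S1) and (S2) in one coordinate at a time, we see that
\begin{equation}\label{box}
x\in\Omega\quad\text{and}\quad |y_i|\le|x_i|\ \text{ for all } i\qquad\Longrightarrow\qquad y\in\Omega.
\end{equation}
As observed in the proof of \cite[Lemma 3.3]{BBP}, this forces the complement of $\Omega$ to contain an orthant. We use all the $2^N$ reflected orthants together. Let $\mathbf{1}=(1,\dots,1)$ and
\[
\ell=\ell_\Omega:=\sup\{t>0\,:\,t\,\mathbf{1}\in\Omega\}.
\]

\begin{lm}\label{lm:poincare}
We have $0<\ell<+\infty$, $Q_\ell\subseteq\Omega$ and $\ell\le r_\Omega\le\sqrt{N}\,\ell$. Moreover,
\begin{equation}\label{poincare}
\|\varphi\|_p\le N^{\frac32}\,\ell\,\|\nabla\varphi\|_p,\qquad\text{for every}\ \varphi\in W^{1,p}_0(\Omega).
\end{equation}
In particular, $\lambda_p(\Omega)>0$ and $\lambda_{p,q}(\Omega)>0$.
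\end{lm}
\begin{proof}
By \eqref{box}, the open set $\Omega$ contains the origin, so that $\ell>0$, and it contains $Q_\ell$, so that $\ell<+\infty$. Since $\Omega$ is open, $\ell\,\mathbf{1}\notin\Omega$. Thus \eqref{box} gives
\[
\Omega\subseteq\bigcup_{i=1}^N\{x\in\mathbb{R}^N\,:\,|x_i|<\ell\}.
\]
Every point is within distance $\sqrt{N}\,\ell$ of the complement of this union, whence the bounds on $r_\Omega$.
\par
A line $\Gamma$ parallel to $\mathbf{1}$ crosses each of these $N$ slabs along a segment of length $2\sqrt{N}\,\ell$. So $\Gamma\cap\Omega$ has length at most $D=2\,N^{3/2}\,\ell$. For $\varphi\in C^\infty_0(\Omega)$, the Fundamental Theorem of Calculus and H\"older's inequality give
\[
\int_\Gamma|\varphi|^p\,d\mathcal{H}^1\le D\,\max_\Gamma|\varphi|^p\le D\left(\frac12\int_{\Gamma\cap\Omega}|\nabla\varphi|\,d\mathcal{H}^1\right)^p\le\left(\frac D2\right)^p\int_\Gamma|\nabla\varphi|^p\,d\mathcal{H}^1.
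\]
Then \eqref{poincare} follows by Fubini's Theorem and density. The last assertion follows from \eqref{poincare} and (F1).
\end{proof}

\subsection{Functions}
We will only need to symmetrize functions with compact support.

\begin{lm}\label{lm:symm}
If $\varphi\in C^\infty_0(\Omega)$, then $\varphi^*:=\mathcal{S}_N\cdots\mathcal{S}_1|\varphi|$ is Steiner symmetric and belongs to $W^{1,p}_0(\Omega)$. Moreover, $\|\varphi^*\|_q=\|\varphi\|_q$ and $\|\nabla\varphi^*\|_p\le\|\nabla\varphi\|_p$.
\end{lm}
\begin{proof}
By (F2), we have $\varphi^*\in W^{1,p}(\mathbb{R}^N)$ and the two relations between the norms hold. One-dimensional rearrangement preserves the order between functions. Hence, for $j\neq i$, the map $\mathcal{S}_j$ preserves the property of being even in $x_i$ and non-increasing in $|x_i|$. This shows that $\varphi^*$ is Steiner symmetric. Finally, by \eqref{box} the set
\[
K=\big\{(\theta_1x_1,\dots,\theta_Nx_N)\,:\,x\in\operatorname{supp}\varphi,\ \theta\in[-1,1]^N\big\}
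\]
is a compact subset of $\Omega$. Its non-empty sections parallel to the axes are centered segments, so each $\mathcal{S}_j$ preserves the property of vanishing outside $K$. Thus $\varphi^*\in W^{1,p}_0(\Omega)$.
\end{proof}

We come to the key estimate.

\begin{prop}[Tail estimate]\label{prop:tail}
There is $\sigma=\sigma(N,p,q)>0$ such that every Steiner symmetric function $u\in W^{1,p}(\mathbb{R}^N)$ satisfies
\begin{equation}\label{tail}
\|u\|_{L^q(\mathbb{R}^N\setminus Q_R)}\le \sigma\,(2\,R)^{\frac1q-\frac1p}\,\|u\|_{W^{1,p}(\mathbb{R}^N)},\qquad\text{for every}\ R>0.
\end{equation}
\end{prop}
\begin{proof}
Let $\sigma$ be the norm of the embedding $W^{1,p}(Q_{1/2})\hookrightarrow L^q(Q_{1/2})$ and let $M=\sigma\,\|u\|_{W^{1,p}(\mathbb{R}^N)}$. For $k\in\mathbb{Z}^N$, we set $b_k=\|u\|_{L^q(k+Q_{1/2})}$. The cubes $k+Q_{1/2}$ tile $\mathbb{R}^N$, thus
\[
\sum_{k\in\mathbb{Z}^N}b_k^p\le \sigma^p\sum_{k\in\mathbb{Z}^N}\|u\|^p_{W^{1,p}(k+Q_{1/2})}=M^p.
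\]
Let $J$ be the set of those $k$ for which $k+Q_{1/2}\not\subseteq Q_R$. If $k\in J$, then $2\,|k_i|+1>2\,R$ for some $i$. Now, $u$ is even in $x_i$, and $u(x+\mathbf{e}_i)\le u(x)$ for a.e. $x$ with $x_i>-1/2$. Hence $b_h\ge b_k$ for each of the $2\,|k_i|+1$ indices $h$ obtained from $k$ by replacing $k_i$ with an integer in $[-|k_i|,|k_i|]$. It follows that
\[
b_k\le(2\,R)^{-\frac1p}\,M,\qquad\text{for every}\ k\in J.
\]
For $q=\infty$, this is \eqref{tail}. For $q<\infty$, we conclude by writing
\[
\int_{\mathbb{R}^N\setminus Q_R}u^q\,dx\le\sum_{k\in J}b_k^{q-p}\,b_k^p\le(2\,R)^{-\frac{q-p}{p}}\,M^q.\qedhere
\]
\end{proof}

\section{Proof of the Main Theorem: existence}\label{sec:4}

\begin{teo}\label{teo:existence}
Under the assumptions of the Main Theorem, $\lambda_{p,q}(\Omega)$ has a Steiner symmetric extremal.
\end{teo}
\begin{proof}
By Lemma \ref{lm:symm}, there are Steiner symmetric functions $u_n\in W^{1,p}_0(\Omega)$ with $\|u_n\|_q=1$ and $\|\nabla u_n\|_p^p\to\lambda_{p,q}(\Omega)$. By \eqref{poincare}, they are bounded in $W^{1,p}_0(\Omega)$, so we may assume that they converge weakly to some $u\in W^{1,p}_0(\Omega)$. By (F1), they converge to $u$ in $L^q(Q_R)$ for every $R$. Along a subsequence they converge almost everywhere, so $u$ is Steiner symmetric. By applying \eqref{tail} to $u_n$ and to $u$, we get
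\[
\limsup_{n\to\infty}\|u_n-u\|_q\le C\,R^{\frac1q-\frac1p},\qquad\text{for every}\ R>0,
\]
with $C$ independent of $R$. Since $q>p$, the right-hand side vanishes as $R\to+\infty$, and thus $\|u\|_q=1$. By weak lower semicontinuity, $\|\nabla u\|_p^p\le\lambda_{p,q}(\Omega)$. Hence $u$ is an extremal.
\end{proof}

\section{Proof of the Main Theorem: decay at infinity}\label{sec:5}

\subsection{A weighted energy inequality}
Let $u$ be any Steiner symmetric extremal and let $a$ be as in \eqref{decay}. For $n\in\mathbb{N}$ and $t\ge 0$, we set
\[
\rho(x)=e^{a\min\{|x|,\,n\}},\qquad v=\rho\,u,\qquad A_t=\{v>t\},\qquad \varphi_t=\rho^{p-1}\,(v-t)_+.
\]
The weight $\rho\ge 1$ is bounded and Lipschitz, with $|\nabla\rho|\le a\,\rho$. In particular, $v$, $(v-t)_+$ and $\varphi_t$ all belong to $W^{1,p}_0(\Omega)$.

\begin{lm}\label{lm:energy}
With $L$ as in \eqref{EL}, for every $t\ge 0$ we have
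\begin{equation}\label{energy}
\|\nabla (v-t)_+\|_p\le 2\,p\,a\,\|v\|_{L^p(A_t)}+\big(p\,\lambda_{p,q}(\Omega)\,L(\varphi_t)\big)^{\frac1p}.
\end{equation}
\end{lm}
\begin{proof}
The gradient of $\varphi_t$ vanishes almost everywhere outside $A_t$. On $A_t$ we have $\varphi_t=\rho^p\,u-t\,\rho^{p-1}$, so that
\[
\nabla\varphi_t=\rho^p\,\nabla u+\big(p\,v-(p-1)\,t\big)\,\rho^{p-2}\,\nabla\rho,\qquad\text{with}\quad 0\le p\,v-(p-1)\,t\le p\,v.
\]
Let $g=\rho\,|\nabla u|$. By Young's inequality, on $A_t$ we get
\[
\langle|\nabla u|^{p-2}\,\nabla u,\nabla\varphi_t\rangle\ge g^p-p\,a\,v\,g^{p-1}\ge\frac{g^p-(p\,a\,v)^p}{p}.
\]
Thus, \eqref{EL} with $\varphi=\varphi_t$ gives
\[
\int_{A_t}g^p\,dx\le(p\,a)^p\int_{A_t}v^p\,dx+p\,\lambda_{p,q}(\Omega)\,L(\varphi_t).
\]
We take $p$-th roots and use that $|\nabla v|\le g+a\,v$ and $p+1\le 2\,p$.
\end{proof}

\subsection{Extremals}

\begin{teo}\label{teo:decay}
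Under the assumptions of the Main Theorem, every Steiner symmetric extremal $u$ satisfies \eqref{decay}, with $C=C(N,p,q)$.
\end{teo}
\begin{proof}
Estimate \eqref{decay} is unchanged if we replace $\Omega$ by $\Omega/\ell$ and $u$ by $\ell^{N/q}\,u(\ell\,\cdot)$. So we may assume that $\ell=1$, and then $1\le r_\Omega\le\sqrt{N}$. In this proof, the numbers $C,C_1,C_2,R,s$ and $t_0$ depend only on $N,p,q$. It is enough to show that $\|v\|_\infty\le C$, since we can then let $n\to\infty$.
\par
From $Q_1\subseteq\Omega$ we get $\lambda_p(\Omega)\le\lambda_p(Q_1)$ and $\lambda_{p,q}(\Omega)\le\lambda_{p,q}(Q_1)$. Together with \eqref{poincare}, this gives
\begin{equation}\label{bounds}
a+\lambda_{p,q}(\Omega)+\|u\|_{W^{1,p}(\mathbb{R}^N)}\le C.
\end{equation}
\vskip.2cm\noindent
{\it Step 1: the level $t=0$.} By the choice of $a$, we have $2\,p\,a\,\|v\|_p\le\frac12\,\|\nabla v\|_p$. Thus \eqref{energy} with $t=0$ yields
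\begin{equation}\label{level0}
\|v\|_q^p\le\frac{\|\nabla v\|_p^p}{\lambda_{p,q}(\Omega)}\le 2^p\,p\,L(\rho^p\,u).
\end{equation}
If $q=\infty$, then $L(\rho^p\,u)=u(0)=1$ and the proof is complete.
\par
From now on, let $q<\infty$. For every measurable set $E$, H\"older's inequality gives
\begin{equation}\label{holder}
\int_E\rho^p\,u^q\,dx=\int_E u^{q-p}\,v^p\,dx\le\|u\|_{L^q(E)}^{q-p}\,\|v\|_{L^q(E)}^p.
\end{equation}
By \eqref{tail} and \eqref{bounds}, we can fix $R$ such that $2^p\,p\,\|u\|^{q-p}_{L^q(\mathbb{R}^N\setminus Q_R)}\le 1/2$. In \eqref{level0}, we use $\rho\le e^{a\sqrt{N}R}$ on $Q_R$ and \eqref{holder} on its complement. We obtain
\[
\|v\|_q^p\le 2^p\,p\,e^{p\,a\sqrt{N}R}+\frac12\,\|v\|_q^p.
\]
The last term is finite, since $\rho$ is bounded. Hence $\|v\|_q\le C_1$.
\vskip.2cm\noindent
{\it Step 2: large levels.} We fix a finite exponent $s>q$ which still lies in the range \eqref{pq}, and we put
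\[
\delta=\frac1q-\frac1s>0,\qquad m(t)=|A_t|,\qquad F(t)=\int_\Omega(v-t)_+\,dx=\int_t^{+\infty}m(\tau)\,d\tau.
\]
Since $0\le\varphi_t\le\rho^p\,u\,1_{A_t}$, from \eqref{holder} we get $L(\varphi_t)\le\|v\|^p_{L^q(A_t)}$. If $m(t)\le 1$, we also have $\|v\|_{L^p(A_t)}\le\|v\|_{L^q(A_t)}$. For such a level $t$,
\[
\|(v-t)_+\|_s\le C\,\|\nabla(v-t)_+\|_p\le C_2\,\|v\|_{L^q(A_t)}\le C_2\,\Big(m(t)^\delta\,\|(v-t)_+\|_s+t\,m(t)^{\frac1q}\Big).
\]
The first inequality follows from (F1) and \eqref{poincare}; it also shows that the left-hand side is finite. The second one follows from \eqref{energy} and \eqref{bounds}. For the third one, we wrote $v=(v-t)+t$ and used the inequalities of Minkowski and H\"older.
\par
By Step 1, $m(t)\le(C_1/t)^q$. So there is $t_0>0$ such that $m(t)\le 1$ and $C_2\,m(t)^\delta\le 1/2$ for all $t\ge t_0$. We can then absorb the $L^s$ norm and find
\begin{equation}\label{ode}
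F(t)\le m(t)^{1-\frac1s}\,\|(v-t)_+\|_s\le 2\,C_2\,t\,m(t)^{1+\delta},\qquad\text{for every}\ t\ge t_0.
\end{equation}
Suppose that $t_0<T<\|v\|_\infty$. On $[t_0,T]$ the function $F$ is positive and Lipschitz, with $F'=-m$ almost everywhere. With $\gamma=\delta/(1+\delta)$, inequality \eqref{ode} gives
\[
-(F^\gamma)'(t)=\gamma\,F(t)^{\gamma-1}\,m(t)\ge\gamma\,(2\,C_2\,t)^{\gamma-1},\qquad\text{for a.e.}\ t\in[t_0,T].
\]
We integrate, and use \eqref{ode} once more at $t_0$:
\[
(2\,C_2)^{\gamma-1}\,(T^\gamma-t_0^\gamma)\le F(t_0)^\gamma\le(2\,C_2\,t_0)^\gamma.
\]
That is, $T^\gamma\le(1+2\,C_2)\,t_0^\gamma$. We conclude that $\|v\|_\infty\le(1+2\,C_2)^{1/\gamma}\,t_0$, as required.
\end{proof}

\begin{rem}[General open sets]
For $q<\infty$, symmetry was used in this section only to make the constants uniform. Suppose that $\Omega$ is any open set with $\lambda_p(\Omega)>0$, and that $0\le u\in W^{1,p}_0(\Omega)$ weakly satisfies $-\Delta_p u\le\lambda\,u^{q-1}$ for some $\lambda>0$. As $\varphi_t\ge 0$, Lemma \ref{lm:energy} holds with $\lambda$ in place of $\lambda_{p,q}(\Omega)$. In Step 1, a suitable radius $R$ exists simply because $u\in L^q(\Omega)$. The two steps then give $u\le C\,e^{-a|x|}$, with the same $a$ and with $C$ depending also on $\lambda$, $\lambda_p(\Omega)$ and $u$. This recovers \cite[Theorem 7.3]{BBP}.
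\end{rem}

\end{document}
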